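\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sect}[2]{\bigskip\noindent\S #1. {\it #2}\par\nopagebreak\smallskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\title[Ranks of Hadamard inverses]{The ranks of Hadamard inverses of orthogonal matrices and a sharp stable form of Kontsevich's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Landsberg proved Kontsevich's conjecture that the entrywise inverse of a real or complex orthogonal matrix without zero entries cannot have rank three. We show that for $m\times m$ matrices every other rank from $2$ to $m$ occurs, even with the rows and columns of the inverse in general linear position. We also extend the rank three theorem to rectangular matrices. If the entrywise inverses of $k$ orthonormal vectors in $\RR^m$ span a projective plane, then all but at most $m-k$ of them are collinear. We prove analogues over every field, and all the bounds are attained.
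\end{abstract}

\maketitle

\sect{1}{Definitions and Statements}

\head{Definition 1.1} Let $A=(a_{ij})$ be a matrix over a field $\FF$, all of whose entries are nonzero. Its {\it Hadamard inverse} is $B=(1/a_{ij})$. The columns of $A$ are {\it orthonormal} if ${}^t\!AA=\mathrm{Id}$, and $A$ is {\it orthogonal} if in addition it is square.

\smallskip

Our starting point is the following result, conjectured by Kontsevich in 1988.

\begin{stmt}{Theorem 1.2 (Landsberg [L1])}
No orthogonal matrix over $\RR$ or $\CC$ has a Hadamard inverse of rank three.
\end{stmt}

According to [L2, 0.11], Kontsevich also suggested that perhaps all other ranks are possible. Rank one is of course impossible in size $m\ge2$, since $A$ would have rank one as well. Rank two is treated in [L1, 1.3], and the dimension count [L1, 1.16] concerns ranks greater than about $(1-1/\sqrt2)m$. We determine the complete list, in every characteristic.

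\begin{stmt}{Theorem 1.3}
Let $\FF$ be $\RR$ or an algebraically closed field, and let $m\ge2$. There is an $m\times m$ orthogonal matrix over $\FF$ with a Hadamard inverse $B$ of rank $r$ if and only if
\[
2\le r\le m\quad\text{and}\quad r\ne3 .
\]
For each such $r$ one can arrange that the columns of $B$, and likewise its rows, are $m$ distinct points of a rational normal curve in $\PP^{r-1}$. In particular no $r\times r$ minor of $B$ vanishes.
\end{stmt}

So (1.2) does not extend to any higher rank, even for large matrices and points in general position. It does extend to incomplete sets of orthonormal vectors.

\head{Definition 1.4} A {\it planar frame} is an $m\times k$ matrix with orthonormal columns and no zero entries whose Hadamard inverse $B$ has rank three. Its {\it defect} is $\delta=m-k$. The columns of $B$ define $k$ distinct points spanning a $\PP^2$, which we call the {\it points} of the frame.

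\smallskip

In this language (1.2) says that $\delta\ne0$. The next two theorems show that the defect controls how far the points can be from lying on a line.

\begin{stmt}{Theorem 1.5}
All but at most $\delta$ of the points of a real planar frame of defect $\delta$ lie on one line.
\end{stmt}

\begin{stmt}{Theorem 1.6}
Consider a planar frame of defect $\delta$ over an arbitrary field, no two of whose rows are proportional.

{\rm(a)} Among any $\delta+3$ of its points, three are collinear.

{\rm(b)} Its points lie on a union of $\lfloor\delta/2\rfloor+2$ lines.
\end{stmt}

The rows of an orthogonal matrix are independent, so the case $\delta=0$ of (1.6a) gives (1.2) over every field. For $\delta>0$ none of the three bounds can be lowered:

\begin{stmt}{Proposition 1.7}
{\rm(i)} For $1\le\delta\le k-2$ there is a real planar frame of defect $\delta$ with $k$ points, such that every line misses at least $\delta$ of the points, some $\delta+2$ of them have no three collinear, and $\lceil\delta/2\rceil+1$ lines are needed to cover them.

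{\rm(ii)} For even $\delta\ge2$ there is a complex planar frame of defect $\delta$ for which $\delta/2+2$ lines are needed. It does not satisfy the conclusion of {\rm(1.5)}.

{\rm(iii)} The frames in {\rm(i)} and {\rm(ii)} have no proportional rows. Without that hypothesis {\rm(1.6)} fails over $\CC$.
\end{stmt}

\head{Geometric interpretation 1.8} In the language of [L1], (1.5) reads as follows. Fix a definite quadratic form on $\RR^{n+1}$ and a simplex in $\PP^n$ with mutually polar vertices, and let $\phi$ be the Cremona transformation based at this simplex. Take $k$ mutually polar points, none on a face of the simplex. If their images under $\phi$ lie in a plane, then at least $2k-n-1$ of the images lie on a line.

\head{Relation to earlier work 1.9} The proof of (1.2) in [L1] uses hyperplanes built from products of three columns. We do not use it. We follow instead the method of Reider [R], in which points failing to impose independent conditions on a linear system produce a rank two vector bundle. Our surface is the blowup of $\PP^2$ at the vertices of a line arrangement. This surface, and the divisor $M$ below, were studied by Schenck [Sc] in connection with the Orlik--Terao algebra. The features particular to our problem are that the normalization of the columns determines the bundle on each line of the arrangement, and that over $\RR$ positivity gives an additional vanishing theorem. The rank two case of (1.3) is known; see [L1], and [F] for its real form in terms of Cauchy matrices. We do not attempt to classify the matrices of a given rank $r\ge4$.

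\sect{2}{A vector bundle and the proof of {\rm(1.6)}}

We may assume that $\FF$ is algebraically closed. Write $B=(\ell_j(x_i))$, where the vectors $x_1,\dots,x_m$ span $\FF^3$ and the linear forms $\ell_1,\dots,\ell_k$ span its dual. The $x_i$ define a set $X\subset\PP^2$ of $m$ distinct points, not all collinear. The $\ell_j$ define an arrangement $\cL$ of $k$ distinct lines missing $X$. These lines are dual to the points of the frame, so collinear points correspond to concurrent lines. For a homogeneous rational function $g$ of degree $-2$, regular on $X$, put $I(g)=\sum_i g(x_i)$. Orthonormality says that
\[
I(1/\ell_h\ell_j)=0\quad(h\ne j),\qquad I(1/\ell_j^2)=1. \tag{2.1}
\]

A {\it vertex} of an arrangement is a point $p$ lying on $d_p\ge2$ of its lines. Counting pairs of lines gives $\sum_p\binom{d_p}2=\binom k2$, and $\sum_{p\in\ell_j}(d_p-1)=k-1$ for each $j$. Let $S$ be the blowup of $\PP^2$ at all vertices of $\cL$. Denote by $E_p$ the exceptional curves, by $H$ the class of a line, by $\Lambda_j$ the strict transform of $\ell_j$, and by $K=-3H+\sum E_p$ the canonical class. Set
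\[
M=(k-1)H-\sum(d_p-1)E_p,\qquad L=M+2H,
\]
so that $M\cdot\Lambda_j=0$. Riemann--Roch reads
\[
\chi\Bigl(aH-\sum b_pE_p\Bigr)=\binom{a+2}2-\sum\binom{b_p+1}2 ,
\]
and $H^2$ of this divisor vanishes if $a\ge-2$. We identify $K+L$ with $-2H+\sum\Lambda_j+2\sum E_p$. Its sections are then rational functions of degree $-2$ with the indicated poles, and $I$ is a linear functional on $H^0(X,K+L)$.

\begin{stmt}{Lemma 2.2}
{\rm(i)} $H^0(M-H)=0$.

{\rm(ii)} The restriction $H^0(M)\to\bigoplus_jH^0(\Lambda_j,M)\cong\FF^k$ is injective, and $H^1(M)=0$.

{\rm(iii)} The functions $1/\ell_h\ell_j$ with $h\neq j$ span $H^0(K+L)$.
\end{stmt}

\begin{proof}
A form of degree less than $k$ vanishing on $k$ lines is zero. This gives the injectivity in (ii), and also (i), because $(M-H)\cdot\Lambda_j=-1$. Since $\chi(M)=k$, it follows that $H^1(M)=0$.

For (iii), multiply by $\ell_1\cdots\ell_k$. Sections of $K+L$ become forms of degree $k-2$ with multiplicity at least $d_p-2$ at each vertex $p$. The product of all the $\ell$'s except $\ell_h,\ell_j$ has multiplicity at least $d_p-1$ at each vertex $p\ne\ell_h\cap\ell_j$. For a fixed $p$, the products with $\ell_h\cap\ell_j=p$ have initial terms at $p$ spanning all binary forms of degree $d_p-2$. Subtracting a combination of these products from a given section therefore leaves a section of $M-H$, which is zero.
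\end{proof}

We use the Serre construction in the following form (see [GH] and [HL, \S5.1]). Extensions
\[
0\to\cO\to\cE\to\cI_X(L)\to0 \tag{2.3}
\]
correspond by Serre duality to linear functionals $e$ on $H^1(\cI_X(K+L))$, where $e$ is the coboundary map to $H^2(K)=\FF$. Let $\partial:H^0(X,K+L)\to H^1(\cI_X(K+L))$ be the natural coboundary. The sheaf $\cE$ is locally free if and only if $e\partial$ is nonzero on the summand belonging to each point of $X$.

By (2.1) and (2.2iii), $I$ vanishes on the kernel of $\partial$, so we may choose $e$ with $e\partial=I$. We obtain a rank two vector bundle $\cE$ with $c_1=L$ and $c_2=m$.

\begin{stmt}{Lemma 2.4}
For each $j$, $\cE|_{\Lambda_j}\cong\cO(1)\oplus\cO(1)$.
\end{stmt}

\begin{proof}
On $\Lambda=\Lambda_j$ the sequence (2.3) is an extension of $\cO(2)$ by $\cO$, and it suffices to show that it does not split. A splitting would give a map $\cE\to\cO_\Lambda$ extending $\cO\to\cO_\Lambda$. Its kernel $\cE_1$ fits into an exact sequence
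\[
0\to\cO\to\cE_1(\Lambda)\to\cI_X(L+\Lambda)\to0 .
\]
The inclusion $\cE\subset\cE_1(\Lambda)$ maps (2.3) to this sequence, by the identity on $\cO$. Hence $e$ factors through $H^1(\cI_X(K+L+\Lambda))$, and so $I$ vanishes on $H^0(K+L+\Lambda)$. That space contains $1/\ell_j^2$, contradicting (2.1).
\end{proof}

Let $\cO(N)\subset\cE$ be a saturated line bundle with $N\cdot H>0$. The quotient is $\cI_Z(C)$, where $Z$ is finite and $C=L-N$. Write
\[
C=(f+1)H-\sum\mu_pE_p,\qquad v_j=C\cdot\Lambda_j-1=f-\sum_{p\in\ell_j}\mu_p .
\]
The map $\cO(N)\to\cE$ does not vanish identically on any curve. On $E_p$ the bundle $\cE$ is an extension of $\cO(d_p-1)$ by $\cO$, so $N\cdot E_p\le d_p-1$. By (2.4), $N\cdot\Lambda_j\le1$. Finally $\operatorname{Hom}(\cO(N),\cO)=0$, so $\cO(N)\to\cI_X(L)$ is nonzero and yields a plane curve of degree $f+1$ containing $X$. These three facts give
\[
\mu_p\ge0,\qquad v_j\ge0,\qquad f\ge1 .
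\]
Moreover $m=c_2(\cE)\ge N\cdot C$, which is to say
\[
\delta\ \ge\ \Delta:=f(k-1-f)-\sum_p\mu_p(d_p-1-\mu_p). \tag{2.5}
\]
Put $\beta=M^2=(k-1)^2-\sum(d_p-1)^2=\sum(d_p-1)-(k-1)$. We will need two other expressions for $\Delta$:
\begin{align*}
\Delta&=\sum_jv_j+\sum_p\mu_p(\mu_p+1)-f(f+1), \tag{2.6}\\
4\Delta&=\beta-(k-1-2f)^2+\sum_p(d_p-1-2\mu_p)^2. \tag{2.7}
\end{align*}

\begin{stmt}{Lemma 2.8}
If $\beta-4\delta\ge-2$, there is an $N$ as above with $k\ge2f+1$.
\end{stmt}

\begin{proof}
This is the usual argument with the Euler characteristic of the endomorphism bundle. We have $\chi(\cE\otimes\cE^*)=4+L^2-4m=4+\beta-4\delta\ge2$. Thus $\cE$ has a nonscalar endomorphism, or there is a nonzero map $\cE\to\cE(K)$. In the first case subtract an eigenvalue at one point, and in the second note that the determinant lies in $H^0(2K)=0$. Either way we get a map $\cE\to\cE(T)$ of generic rank one, with $T=0$ or $T=K$.

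Let $\cO(N_1)$ be its kernel and $\cO(N_2+T)$ the saturation of its image. Then $N_2+T-(L-N_1)$ is effective, so $(N_1+N_2)\cdot H\ge k+1$. One of $N_1,N_2$ therefore has degree $k-f\ge(k+1)/2$.
\end{proof}

The rest of the proof is combinatorial. For a nonempty subarrangement $\cY\subset\cL$, define $\beta(\cY)$, and once $N$ is chosen also $\Delta(\cY)$ and the $v_j$, by the formulas above. Here $k$, the vertices and the $d_p$ are those of $\cY$, while $f$ and the $\mu_p$ are kept. The inequalities $v_j\ge0$ and the identities (2.6), (2.7) remain valid. Adding to $\cY$ a line that meets it in $n$ distinct points raises $\beta$ by $n-1$. For $\cY'\subset\cY$, (2.6) gives
\[
\Delta(\cY)\ge\Delta(\cY')+\sum\mu_p(\mu_p+1), \tag{2.9}
\]
the sum being over the vertices of $\cY$ on no line of $\cY'$. Indeed, a vertex of $\cY$ on exactly one line of $\cY'$ raises the $v_j$ of that line by $\mu_p\le\mu_p(\mu_p+1)$.

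\begin{proof}[Proof of {\rm(1.6a)}]
Suppose $\cL$ contains $s=\delta+3$ lines, no three concurrent. Any other line meets their union in at least $s/2$ points. So each $\cY$ containing them satisfies
\[
\beta(\cY)\ge\binom{s-1}2+(|\cY|-s)\Bigl(\frac s2-1\Bigr)=\frac{(|\cY|-1)(s-2)}2 .
\]
In particular $\beta-4\delta\ge\binom{s-1}2-4(s-3)=\frac12(s-5)(s-6)-2\ge-2$. Choose $N$ by (2.8).

If $f\le s-2$, let $\cY$ consist of the $s$ lines. All its vertices are double, so $\Delta(\cY)\ge f(s-1-f)\ge s-2$. If $f\ge s-1$, enlarge the $s$ lines to a subarrangement $\cY$ of $2f+1$ lines. By (2.7),
\[
4\Delta(\cY)\ge\beta(\cY)\ge f(s-2)\ge(s-1)(s-2)>4(s-3).
\]
In both cases (2.5) and (2.9) give $\delta\ge\Delta(\cY)>s-3$, a contradiction.
\end{proof}

Let $\tau(\cY)$ be the least size of a set of points meeting every line of $\cY$. Grouping the lines in pairs shows that $|\cY|\ge2\tau(\cY)-1$. Put $\varphi(\tau)=\tau(3\tau-5)/2$. This function is increasing on the positive integers, and for integers $\tau$
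\[
\varphi(\tau)=8\tau-18+\tfrac32(\tau-3)(\tau-4)\ge8\tau-18 .
\]

\begin{stmt}{Lemma 2.10}
Let $\tau=\tau(\cY)$. Then $\beta(\cY)\ge\varphi(\tau)$. Also $\beta(\cY')\ge\varphi(\tau)$ if $\cY'\subset\cY$ contains all the lines of $\cY$ missing some point $p$ and at least three lines through $p$.
\end{stmt}

\begin{proof}
Use induction on $|\cY|$. As $\beta\ge0$, we may assume $\tau\ge2$. We prove the second assertion first. The lines missing $p$ form an arrangement $\cY_0$ with $\tau(\cY_0)\ge\tau-1$. Thus $\beta(\cY_0)\ge\varphi(\tau-1)$, and each line through $p$ meets $\cY_0$ in at least $\tau-1$ points. Adding the first line through $p$ raises $\beta$ by at least $\tau-2$, and adding each further one raises it by at least $\tau-1$. Hence $\beta(\cY')\ge\varphi(\tau-1)+3\tau-4=\varphi(\tau)$.

The first assertion follows, unless all vertices of $\cY$ are double. In that case
\[
\beta(\cY)=\binom{|\cY|-1}2\ge(\tau-1)(2\tau-3)=\varphi(\tau)+\tfrac12(\tau-2)(\tau-3)\ge\varphi(\tau).\qedhere
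\]
\end{proof}

\begin{stmt}{Lemma 2.11}
If $|\cY|\ge2f+1$, then $\Delta(\cY)\ge2\tau(\cY)-4$.
\end{stmt}

\begin{proof}
We first check that
\[
4\Delta(\cY)\ge\beta(\cY)-1\qquad\text{if }\ 2f+1\le|\cY|\le2f+3. \tag{2.12}
\]
For $|\cY|\le2f+2$ this is immediate from (2.7). For $|\cY|=2f+3$, the integers $\epsilon_p=d_p-1-2\mu_p$ have sum $2+2v_j\ge2$ along each line. If $\sum\epsilon_p^2\le2$, all the lines would pass through the same two vertices. So $\sum\epsilon_p^2\ge3$, and (2.7) again gives (2.12).

Now use induction on $|\cY|$, and put $\tau=\tau(\cY)$. If $|\cY|\le2f+3$, then (2.10) and (2.12) give $4\Delta(\cY)\ge8\tau-19$, which suffices since $\Delta(\cY)$ is an integer. Let $|\cY|>2f+3$. If $\mu_p=0$ at all vertices of $\cY$, then $\Delta(\cY)=f(|\cY|-1-f)\ge|\cY|-2\ge2\tau-3$.

Otherwise pick a vertex $p$ of $\cY$ with $\mu_p>0$, and let $\cY_0$ consist of the lines of $\cY$ missing $p$. If $|\cY_0|\ge2f+1$, then (2.9) and induction give $\Delta(\cY)\ge\Delta(\cY_0)+2\ge2\tau-4$. If $|\cY_0|\le2f$, enlarge $\cY_0$ to $\cY'\subset\cY$ with $2f+3$ lines. At least three of them pass through $p$, so (2.9), (2.12) and (2.10) give $4\Delta(\cY)\ge\beta(\cY')-1\ge8\tau-19$.
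\end{proof}

\begin{proof}[Proof of {\rm(1.6b)}]
We must show that $\delta\ge2\tau-4$, where $\tau=\tau(\cL)$. If $\delta\le2\tau-5$, then $\beta-4\delta\ge2$ by (2.10). So (2.8) applies, and (2.5) and (2.11) give $\delta\ge2\tau-4$ after all.
\end{proof}

\sect{3}{Positivity and the proof of {\rm(1.5)}}

Two real rows $\rho$ and $c\rho$ may be replaced by the single row $\sqrt{1+c^2}\,\rho$. This lowers $\delta$ and preserves both orthonormality and the linear relations among the columns of $B$. So we may assume that no two rows are proportional. We use the notation of \S2 over $\CC$, choosing $x_i$, $\ell_j$ and $e$ real. Then $S$ and (2.3) are defined over $\RR$.

Let $d=\max d_p$, and suppose for a contradiction that $\delta<k-d$. By (1.6a), $d\ge3$, and so $\delta\le k-4$. Since $\cO(-H)$ has no cohomology,
\[
h^0(\cE(-H))=h^0(\cI_X(M+H))\ge\chi(M+H)-m=2k+1-m\ge5 .
\]
There are only countably many effective divisors on $S$ with $h^0=1$. Choose a nonreal point $z$ on none of them; in particular $z\notin\bigcup E_p$. Vanishing at $z$ imposes four real conditions, so $\cE(-H)$ has a nonzero real section vanishing at $z$. Let $D\ge0$ be the divisorial part of its zero scheme. Then $N=H+D$ defines a saturated line bundle in $\cE$, and we define $C,f,\mu_p,v_j$ from it as in \S2. Let $n\ge0$ be the order of vanishing of $\cO(N)\to\cE$ at $z$, and hence also at $\bar z$.

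\begin{stmt}{Lemma 3.1}
We have $n=0$ and $\sum\mu_p(\mu_p+1)=f(f+1)$.
\end{stmt}

\begin{proof}
The divisor $C-2H=M-H-D$ has no sections by (2.2i), and its $H^2$ vanishes. Thus
\[
\chi(C-2H)=\binom{f+1}2-\sum\binom{\mu_p+1}2\le0 ,
\]
and it is enough to prove that $\chi(C-2H)\ge n^2$.

Blow up $z$ and $\bar z$, with exceptional curves $F,\bar F$ and canonical class $\tilde K=K+F+\bar F$. Pull back (2.3), keeping the same names. Since $H^2(S,K)$ maps isomorphically to $H^2(\tilde K)$, the functional $I$ is still the composite of the coboundaries
\[
H^0(X,\tilde K+L)\to H^1(\cI_X(\tilde K+L))\to H^2(\tilde K).
\]
The saturation of $\cO(N)$ is now $\cO(\tilde N)$ with $\tilde N=N+n(F+\bar F)$. The map $\cO(\tilde N)\to\cO(L)$ vanishes on a real effective divisor $\tilde C\supset X$ of class $C-n(F+\bar F)$, which need not be reduced. By construction,
\[
\cO(-\tilde C)\hookrightarrow\cI_X\quad\text{factors as}\quad\cO(-\tilde C)\to\cE(-L)\to\cI_X. \tag{3.2}
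\]
If an element of $H^0(X,\tilde K+L)$ extends to $\tilde C$, its coboundary comes from $H^1(\tilde K+L-\tilde C)$, hence by (3.2) from $H^1(\cE(\tilde K))$. Therefore $I$ vanishes on $H^0(\tilde C,\tilde K+L)$.

Put $G=-H+\sum E_p+F$, and let $g\in H^0(\tilde C,G)$. Since $\tilde K+L=G+\bar G+\sum\Lambda_j$, we may regard $g\bar g$ as a section of $\tilde K+L$ on $\tilde C$. Thus
\[
\sum_i|g(x_i)|^2=I(g\bar g)=0 .
\]
In other words, the restriction $H^0(\tilde C,G)\to H^0(X,G)$ is zero.

We claim it is also injective. Like $\cO_{\PP^2}(-1)$, the bundle $\cO(G)$ has no cohomology. So by (3.2) the restriction is identified with the composite
\[
H^1(G-\tilde C)\to H^1(\cE(G-L))\to H^1(\cI_X(G)).
\]
The cokernel of $\cO(G-\tilde C)\to\cE(G-L)$ is a subsheaf of $\cO(G-\tilde N)$. It has no sections because $(G-\tilde N)\cdot H<0$, so the first map is injective. The kernel of the second is a quotient of $H^1(G-L)$, which is dual to $H^1(M+\bar F)=H^1(S,M)=0$ by (2.2ii). This proves the claim.

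It follows that $H^1(G-\tilde C)=0$. Hence, by Serre duality and Riemann--Roch,
\[
0\le\chi(G-\tilde C)=\chi\bigl(C-2H-nF-(n-1)\bar F\bigr)=\chi(C-2H)-n^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm(1.5)}]
As $n=0$, the point $z$ lies on $D$. By the choice of $z$ there are independent sections $u,u'\in H^0(D)$. By (3.1), the space $V=H^0(C-H)$ has dimension at least $\chi(C-H)=f+1$. Multiplication by the nonconstant function $u'/u$ has no eigenvector, so $uV\ne u'V$. Therefore $uV+u'V\subset H^0(M)$ has dimension at least $f+2$. Since $D\cdot\Lambda_j=-v_j$, its elements vanish on every $\Lambda_j$ with $v_j>0$. By (2.2ii), at least $f+2$ lines have $v_j=0$. Fix $f+2$ such lines.

Take any $h$ of them, where $h=f$ or $h=f+1$, and let $e_p$ be the number of these $h$ lines through the vertex $p$ of $\cL$. By (3.1),
\[
\sum_p(e_p-\mu_p)(e_p-\mu_p-1)=h(h-1)-2hf+f(f+1)=0 .
\]
No term is negative, so
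\[
\mu_p\le e_p\le\mu_p+1\quad\text{for all }p. \tag{3.3}
\]
Now let $p$ lie on $c\ge2$ of the $f+2$ lines. Omitting two lines through $p$, (3.3) gives $c-2\ge\mu_p$. If one of the lines missed $p$, omitting it would give $c\le\mu_p+1$, which is impossible. So $c=f+2$, and omitting one line gives $\mu_p\ge f$. By (3.1), $\mu_p=f$ and all other $\mu$'s vanish. Then (2.5) says that $\delta\ge f(k-d_p)\ge k-d$, a contradiction.
\end{proof}

\sect{4}{Divided differences and the proof of {\rm(1.3)}}

Ranks one and three have been excluded, so it remains to construct examples.

\head{Cauchy matrices 4.1} We recall the case $r=2$ (cf.\ [L1], [F]). Take $2m$ distinct elements $x_i,y_j$ of $\FF$, and set $U=\prod(x-x_i)$, $W=\prod(x-y_j)$ and $w_i=W(x_i)/U'(x_i)$. By the residue theorem,
\[
\sum_i\frac{w_i}{(x_i-y_h)(x_i-y_j)}
\]
is zero for $h\ne j$, and equals $n_j=-W'(y_j)/U(y_j)\ne0$ for $h=j$. So the matrix with entries $\sqrt{w_i}\big/\bigl(\sqrt{n_j}\,(x_i-y_j)\bigr)$ is orthogonal, and its Hadamard inverse is as required. Over $\RR$, take $y_1<x_1<\dots<y_m<x_m$, so that the $w_i$ and $n_j$ are positive.

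\smallskip

Now let $r\ge4$, and fix a monic polynomial $P$ of degree $r$ with $r$ distinct roots in $\FF$. We will replace $x_i-y_j$ by the divided difference $(P(x_i)-P(y_j))/(x_i-y_j)$, and add the pairs $x_i,y_i$ one at a time with very small weights.

Put $\KK=\RR$ if $\FF=\RR$, and otherwise let $\KK$ be the field of formal Laurent series over $\FF$. The analytic inverse and implicit function theorems hold over the complete valued field $\KK$ [Se, Part II]. In particular $P$ has four analytic local inverses $p_1,\dots,p_4$, defined on a neighborhood $\Omega$ of $0$ in $\KK$ and with disjoint images. This is the only place where $r\ge4$ is used.

By a {\it form} we will mean a function $g(a,b)=g_0ab+g_1(a+b)+g_2$, that is, a symmetric bilinear form on $\KK^2$ evaluated at $(a,1)$ and $(b,1)$. Given a form $g$ and elements $w_i,x_i,y_i$ of $\KK$ for $1\le i\le m$, put
\[
G_\lambda(a,b)=g(a,b)+\sum_{i=1}^mw_i\frac{(x_i-a)(x_i-b)}{P(x_i)-\lambda},
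\qquad
c_{ij}=\frac{x_i-y_j}{P(x_i)-P(y_j)},
\qquad
n_j=\sum_{i=1}^mw_ic_{ij}^2 .
\]

\begin{stmt}{Lemma 4.2}
For every $m\ge0$ there exist $g,w_i,x_i,y_i$, with the $w_i$ nonzero, and positive if $\KK=\RR$, such that the following hold.

{\rm(i)} The $2m$ values $P(x_i),P(y_j)$ are distinct, and all $n_j$ are nonzero.

{\rm(ii)} For each $j$ the affine function $G_{P(y_j)}(\,\cdot\,,y_j)$ is zero. The $2m$ coefficients of these functions have invertible Jacobian with respect to $x_1,\dots,x_m,y_1,\dots,y_m$.

{\rm(iii)} For some numbering of $p_1,\dots,p_4$ and some $\lambda_0\in\Omega$ different from the values in {\rm(i)}, the function $G_\lambda(p_1(\lambda),p_2(\lambda))$ has a simple zero at $\lambda_0$, the form $G_{\lambda_0}$ is nondegenerate, and $G_{\lambda_0}(p_3(\lambda_0),p_4(\lambda_0))\ne0$.
\end{stmt}

\begin{proof}
Write $z_\nu=p_\nu(\lambda_0)$. For $m=0$, take $\lambda_0=0$ and
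\[
g(a,b)=(a-z_1)(b-z_1)+\kappa(a-z_2)(b-z_2).
\]
Then $g(p_1(\lambda),p_2(\lambda))$ vanishes at $0$ with derivative $(z_2-z_1)(p_1'(0)-\kappa p_2'(0))$. So (iii) holds for all but finitely many $\kappa$.

Suppose we have a solution for $m$. For $\eta\ne0$ consider the form
\[
\Gamma_\eta(a,b)=G_{\lambda_0}(a,b)+(z_1-a)(z_1-b)/\eta .
\]
In the basis $(z_1,1),(z_2,1)$ the form $G_{\lambda_0}$ is diagonal, with nonzero entries $\gamma_1,\gamma_2$ say. Thus $\Gamma_\eta$ is diagonal with entries $\gamma_1$ and $\gamma_2+(z_1-z_2)^2/\eta$. It is degenerate for exactly one value $\eta=\theta_0$, and $\Gamma_{\theta_0}$ is a nonzero multiple of $(a-z_2)(b-z_2)$. By the last condition in (iii), $\Gamma_\eta(z_3,z_4)$ has a simple zero at some $\eta_0\ne0$. Since $\Gamma_{\theta_0}(z_3,z_4)\ne0$, we have $\eta_0\ne\theta_0$, and $\Gamma_{\eta_0}$ is nondegenerate.

Let the old $x_i,y_i$ vary, and adjoin
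\[
w_{m+1}=w,\qquad x_{m+1}=p_1(s),\qquad y_{m+1}=p_2(t),\qquad\text{where } t=s-w\theta
\]
and $(w,s,\theta)$ is near $(0,\lambda_0,\theta_0)$. Denote the enlarged sum by $G^+_\lambda$. The $2m$ old equations in (ii) change by analytic terms divisible by $w$. The two new equations are equivalent to the vanishing of $G_t^+(\,\cdot\,,y_{m+1})$ at $x_{m+1}$ and at $y_{m+1}$, that is, to
\[
G_t(p_1(s),p_2(t))=0,\qquad G_t(p_2(t),p_2(t))+\frac{(p_1(s)-p_2(t))^2}{\theta}=0. \tag{4.3}
\]
The whole system is analytic at $w=0$, where it is satisfied by the old solution together with $s=\lambda_0$, $\theta=\theta_0$. Its Jacobian there is block triangular. The diagonal blocks are the old Jacobian, the derivative of $G_\lambda(p_1(\lambda),p_2(\lambda))$ at $\lambda_0$, and $-(z_1-z_2)^2/\theta_0^2$, and all three are invertible. So the solution extends analytically to small $w$.

Take $w$ small and nonzero, and positive if $\KK=\RR$. Then $(s,\theta)\mapsto(x_{m+1},y_{m+1})$ is a local change of coordinates, so (ii) holds for $m+1$. So does (i): the values $s\neq t$ tend to $\lambda_0$ as $w\to0$, the old $n_j$ tend to their former values, and $n_{m+1}$ differs from $(x_{m+1}-y_{m+1})^2/(w\theta^2)$ by a bounded quantity.

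We verify (iii) with the pairs $(p_1,p_2)$ and $(p_3,p_4)$ exchanged. For $\lambda=s-w\eta$, the form $G^+_\lambda$ is analytic in $(w,\eta)$ near $(0,\eta_0)$, and equals $\Gamma_\eta$ at $w=0$. Hence $G^+_\lambda(p_3(\lambda),p_4(\lambda))$ has a simple zero $\lambda_1=s-w\eta(w)$ with $\eta(0)=\eta_0$, and $G^+_{\lambda_1}$ is nondegenerate. This $\lambda_1$ is close to $\lambda_0$, and it differs from $s$ and $t$ because $\eta_0\ne0,\theta_0$. Finally,
\[
G^+_\lambda(p_1(\lambda),p_2(\lambda))=G_\lambda(p_1(\lambda),p_2(\lambda))+w\,\frac{p_1(s)-p_1(\lambda)}{s-\lambda}\,\bigl(p_1(s)-p_2(\lambda)\bigr)
\]
is analytic in $(w,\lambda)$ near $(0,\lambda_0)$. For small $w$ it has just one zero in a fixed neighborhood of $\lambda_0$. By (ii) that zero is $t$, so the function does not vanish at $\lambda_1$.
\end{proof}

\begin{proof}[Proof of {\rm(1.3)}]
Let $4\le r\le m$ and take the data of (4.2). For $h\ne j$, property (ii) and the symmetry of $G_\lambda$ give
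\[
0=G_{P(y_j)}(y_h,y_j)-G_{P(y_h)}(y_h,y_j)=\bigl(P(y_j)-P(y_h)\bigr)\sum_iw_ic_{ih}c_{ij}.
\]
So $\sum_iw_ic_{ih}c_{ij}=0$. These equations, together with (4.2i) and $w_i\neq0$, form a system of polynomial equations and inequations over $\FF$. If $\FF$ is algebraically closed, the Nullstellensatz turns our solution in $\KK$ into a solution in $\FF$. If $\FF=\RR$, the $w_i$ and $n_j$ are positive. In either case $A=(\sqrt{w_i}\,c_{ij}/\sqrt{n_j})$ is an orthogonal matrix over $\FF$ without zero entries.

Up to scaling of rows and columns, its Hadamard inverse has entries
\[
\frac{P(x_i)-P(y_j)}{x_i-y_j}=(1,x_i,\dots,x_i^{r-1})\;R\;{}^t(1,y_j,\dots,y_j^{r-1}).
\]
Here $R$ is an $r\times r$ matrix with ones on the antidiagonal and zeros below it, so it is invertible. The $x_i$ are distinct, as are the $y_j$, and the theorem follows from the Vandermonde determinant.
\end{proof}

\sect{5}{Extremal frames and the proof of {\rm(1.7)}}

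\begin{proof}[Proof of {\rm(1.7i)}]
Take a real matrix (4.1) of size $m=k+\delta$, with the $y_j$ general. Keep $k-\delta\ge2$ of its columns and group the other $2\delta$ in pairs. The span of a pair $h,j$ contains the vector with entries $\sqrt{w_i}/((x_i-y_h)(x_i-y_j))$. Replace the pair by this vector, scaled to unit length. The resulting $k$ columns are orthonormal.

Up to scaling of rows and columns, the columns of the Hadamard inverse are the values at the $x_i$ of $k-\delta$ polynomials $x-y_j$ and $\delta$ polynomials $(x-y_h)(x-y_j)$. These span the polynomials of degree at most two, so we have a planar frame with no proportional rows. The first $k-\delta$ points lie on a line. Since the $y_j$ are general, there are no other collinear triples. All three assertions follow.
\end{proof}

\begin{proof}[Proof of {\rm(1.7ii)}]
Write $\delta=2t-6$ with $t\ge4$. Let $T$ be a set of $t$ general points on a smooth complex plane cubic $\Sigma$, and let $\ell_1,\dots,\ell_k$, $k=\binom t2$, be the chords joining them. The third points $y_j$ of the chords on $\Sigma$ are distinct and not in $T$, and no three chords meet outside $T$.

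Put $D=2T+\sum y_j$. The divisor $D-2H$ has degree $m=k+\delta\ge8$, so it is linearly equivalent to a reduced divisor $X$ disjoint from $D$. Choose vectors $x_i$ representing the points of $X$. As $K_\Sigma$ is trivial, there is a rational section $\omega$ of $K_\Sigma+2H$ with divisor $D-X$. For $h\ne j$ the differential $\omega/\ell_h\ell_j$ has poles only on $X$, while for $h=j$ it has one more pole, a simple one at $y_j$. Its residue at $x_i$ is $w_i/\ell_h(x_i)\ell_j(x_i)$, with $w_i\ne0$ independent of $h,j$. By the residue theorem, the columns of $(\sqrt{w_i}/\ell_j(x_i))$ become orthonormal after scaling. Since $X$ is reduced and not collinear, this is a planar frame of defect $\delta$ with no proportional rows.

Consider a set of points meeting every chord, and suppose it omits exactly $h$ points of $T$. Its size is at least $t-h+\lceil\frac12\binom h2\rceil\ge t-1=\delta/2+2$. Finally, at most $t-1$ chords are concurrent, and $k-(t-1)=\binom{t-1}2>2t-6$. So the conclusion of (1.5) fails.
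\end{proof}

\begin{proof}[Proof of {\rm(1.7iii)}]
The first assertion was checked above. For the second, append to a $k\times k$ matrix (4.1) two rows $\rho$ and $\sqrt{-1}\,\rho$, with $\rho$ general. For every $k\ge3$ this gives a complex planar frame of defect two with no three of its $k$ points collinear.
\end{proof}

\end{document}
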